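# Exit measures, free boundaries and long time behaviour of doubly nonlinear diffusion in negative curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the long time behaviour of nonnegative integrable solutions of $\partial_tu=\Delta_pu^m$, in the degenerate range, on every Cartan–Hadamard manifold of pinched negative curvature. No symmetry is assumed of the data or of the metric. The mass of a solution converges to an *exit measure* on the sphere at infinity, and this measure is a complete asymptotic invariant: the $L^1$ distance between two solutions tends to the total variation distance between their exit measures. For compactly supported data the exit measure locates the free boundary up to a bounded distance. Along almost every ray, any two such solutions become rescalings of each other, free boundaries included. In hyperbolic space we obtain convergence to an explicit logarithmic cone with a direction-dependent shift. For $p>2$ the exit measure depends nonlinearly on the data, and the proofs use no linear potential theory.

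## 1. Introduction

In Euclidean space, a degenerate diffusion such as the porous medium equation (PME) or the $p$-Laplacian equation forgets everything about its initial datum except the mass. Integrable solutions approach a Barenblatt solution, whose support grows like a power of time [KV].

Negative curvature changes this picture. Vázquez [Va1] proved that radial solutions of the PME in $\mathbb H^n$, $n\ge3$, approach a cone whose free boundary is at distance $\gamma\log t+b$ from the origin. His proof reduces the radial problem to a weighted Euclidean one. He left open the behaviour of non-radial solutions, the case $n=2$, the sharp size of the supremum, and more general negatively curved manifolds. He also computed a candidate profile for the $p$-Laplacian equation and proposed the study of that equation and of its doubly degenerate extension.

We treat these questions together. Throughout, $M$ is a complete, simply connected manifold of dimension $n\ge2$, with sectional curvatures in $[-\Lambda^2,-1]$. We consider
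$$\partial_tu=\Delta_pu^m:=\operatorname{div}\big(|\nabla u^m|^{p-2}\nabla u^m\big),\qquad p\ge2,\quad m\ge1,\quad D:=m(p-1)-1>0. \tag{1.1}$$
This family contains the three equations mentioned above.

Earlier work on (1.1) in variable curvature gives estimates. Finite propagation was proved in [De, GS]. For the PME, Grillo and Muratori [GM] obtained the decay rate, and Grillo, Muratori and Vázquez [GMV] enclosed solutions between radial barriers. In our setting those barriers place the free boundary between spheres of radii $c\log t$ and $C\log t$. Andreucci and Tedeev [AT] obtained decay and propagation rates for doubly degenerate equations with radial exponential weights. For the linear heat equation in $\mathbb H^n$, the asymptotic profile is known to depend on the direction [Va2, APZ, CGM].

### 1.1. Organization of the paper and main results

Put $\alpha=1/D$ and $\kappa=(p-1)/D$. Let $\mathcal C$ be the class of nonnegative, bounded, compactly supported, nonzero data. If $u$ is a solution, so is
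$$u_\lambda(x,t)=\lambda u(x,\lambda^Dt),\qquad \lambda>0.$$
The free boundary is described by the *arrival time* $T_u(x)=\inf\{t>0:u(x,t)>0\}$.

Fix $o\in M$, write $r=d(o,\cdot)$, and let $\overline M=M\cup\partial M$ be the compactification by the sphere at infinity. For $\xi\in\partial M$, let $\xi_k$ be the point at distance $k$ on the ray from $o$ to $\xi$. The *shadow* of $x=\xi_k$ is
$$S(x)=S(\xi,k)=\{\eta\in\partial M:(\eta|\xi)\ge k\},$$
where $(\cdot|\cdot)$ is the Gromov product at $o$. We write $\asymp$ when a ratio lies between two positive constants.

**Theorem 1.1.** *(i) For every $0\le u_0\in L^1(M)$, the measures $u(x,t)\,dx$ converge weakly on $\overline M$, as $t\to\infty$, to a measure $\nu_u$ carried by $\partial M$. All nonzero measures $\nu_u$ are mutually absolutely continuous.*

*(ii) If $u_0\in\mathcal C$, then $\nu_u$ is doubling. For $x$ outside a compact set and all $t>0$,*
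$$T_u(x)\asymp\nu_u(S(x))^{-D},\qquad c\Big(\log\frac t{T_u(x)}-C\Big)_+^\kappa\le t^\alpha u(x,t)\le C\Big(\log\frac t{T_u(x)}+C\Big)_+^\kappa .$$

*(iii) If $u_0\in\mathcal C$, then for all $\xi$, all large $k$ and all $j\ge0$,*
$$cj-C\le\log T_u(\xi_{k+j})-\log T_u(\xi_k)\le Cj+C.$$

Thus, on every ray, the free boundary at time $t$ lies within a bounded distance of the place where $\nu_u(S(x))$ crosses the value $t^{-\alpha}$. We call $\nu_u$ the *exit measure*. Our main result is that it determines the asymptotic behaviour exactly.

**Theorem 1.2.** *(i) Let $u_0,v_0\in\mathcal C$ and $f=d\nu_u/d\nu_v$. For $\nu_v$-almost every $\xi$ and every $Q>0$, as $k\to\infty$ and uniformly for $x\in B(\xi_k,Q)$,*
$$\frac{\sup_{t>0}|u(x,t)-v_{f(\xi)}(x,t)|}{\sup_{t>0}v(x,t)}\to0,\qquad \frac{T_u(x)}{T_v(x)}\to f(\xi)^{-D}.$$

*(ii) For all nonnegative $u_0,v_0\in L^1(M)$,*
$$\lim_{t\to\infty}\|u(t)-v(t)\|_{L^1(M)}=\|\nu_u-\nu_v\|_{TV}.$$

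*(iii) If $\omega$ is a nonzero exit measure, the densities $d\nu_u/d\omega$ are dense in the nonnegative cone of $L^1(\partial M,\omega)$.*

In hyperbolic space the profile is explicit. Use polar coordinates $(r,\theta)$ and set
$$\gamma=\frac{\alpha}{n-1},\qquad a=\Big(\frac{\gamma}{(m\kappa)^{p-1}}\Big)^{\alpha},\qquad c_*=\frac{a\,\Gamma(\kappa+1)}{2^{n-1}(n-1)^{\kappa+1}}. \tag{1.2}$$

**Theorem 1.3.** *Let $M=\mathbb H^n$, $n\ge2$, and let $u_0\ge0$ be integrable and nonzero. Then $\nu_u=c_*e^{(n-1)b(\theta)}d\theta$ for some function $b$, and*
$$\big\|u(t)-a\,t^{-\alpha}\big(\gamma\log t+b(\theta)-r\big)_+^\kappa\big\|_{L^1(\mathbb H^n)}\to0.$$
*If $u_0\in\mathcal C$, then $b$ is Lipschitz continuous, and:*

*(i) $t^\alpha u(\gamma\log t+\zeta,\theta,t)\to a(b(\theta)-\zeta)_+^\kappa$, uniformly in $\theta$ and in $\zeta$ bounded below.*

*(ii) For large $t$ the positivity set is $\{r<R(\theta,t)\}$, with $R(\cdot,t)$ Lipschitz, and $R(\theta,t)-\gamma\log t\to b(\theta)$ uniformly.*

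*(iii) $t^\alpha\|u(t)\|_\infty/(\log t)^\kappa\to a\gamma^\kappa$.*

Sections 2 and 3 collect geometric facts and first estimates. Sections 4 and 5 prove Theorem 1.1. Section 6 contains a rigidity theorem for fronts, from which Theorem 1.2 is derived in Section 7. Section 8 treats hyperbolic space.

**Comments on the main results**

For $p=2$ linear tools are available. Integrals against bounded harmonic functions are conserved, so $\nu_u$ is the balayage of $u_0$, and $\int_0^\infty u^m\,dt$ is a Green potential (cf. [GMP]). The main content of the theorems is the case $p>2$, where these tools are lost. Indeed, the map $u_0\mapsto\nu_u$ is then not additive, even in $\mathbb H^n$ (Proposition 8.1).

Theorem 1.2(i) is a nonlinear parabolic counterpart of the Fatou theorems of Anderson–Schoen [AS] and Ancona [An]. Theorem 1.1(ii) corresponds to the comparison between harmonic measure and the Green function in [CFMS], and our inductions along rays are modelled on the Carleson estimate of that theory.

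The linear theory relies on the strong maximum principle for differences of solutions. For $p>2$ this is not available at critical points. We replace it by the dissipation in the $L^1$ contraction, used as a defect measure in the manner of [CP], and by a change of variables in which the equation becomes linear.

## 2. Geometry at infinity

The Gromov product $(x|y)=\frac12(r(x)+r(y)-d(x,y))$ extends continuously to $\overline M\times\overline M$, with values in $[0,\infty]$. For an absolute constant $\delta$,
$$(x|z)\ge\min\{(x|y),(y|z)\}-\delta. \tag{2.1}$$
The function $e^{-(\xi|\eta)}$ is a metric on $\partial M$ [Bou], and the shadows are its closed balls. Put
$$g_\xi(x)=(x|\xi),\qquad H(\xi,k)=\{x\in M:g_\xi(x)\ge k\}.$$
The function $g_\xi$ is $1$-Lipschitz, satisfies $0\le g_\xi\le r$, and is nondecreasing along rays from $o$. By (2.1),
$$r(x)-k\le d(x,\xi_k)\le r(x)-k+2\delta\qquad\text{on }H(\xi,k). \tag{2.2}$$

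• **Cutoff functions.** We have $|\nabla g_\xi(x)|=\sin(\vartheta/2)$, where $\vartheta$ is the angle at $x$ between $o$ and $\xi$. Comparison with the hyperbolic law of cosines gives $\sin^2(\vartheta/2)\le e^{2g_\xi-r}/(2\sinh r)$. Hence the function
$$\phi_{\xi,k}=\min\{1,(g_\xi-k)_+\}$$
is continuous on $\overline M$, vanishes on $B(o,k)$, and satisfies
$$|\nabla\phi_{\xi,k}|\le Ce^{k-r}\mathbf 1_{H(\xi,k)}. \tag{2.3}$$

Let $\mathcal A$ be the algebra of continuous functions on $\overline M$ that are locally Lipschitz in $M$ and satisfy $|\nabla\phi|=O(e^{-r})$. It contains the constants and the $\phi_{\xi,k}$. By the Stone–Weierstrass theorem, its restrictions are dense in $C(\partial M)$.

• **Convex sets.** The set $\{g_\xi\le k\}$ is star-shaped about $o$, hence uniformly quasiconvex. In pinched negative curvature, the closed convex hull of a quasiconvex set lies in a neighbourhood of that set whose radius depends only on $\Lambda$ and the quasiconvexity constant [Bow, §2.5]. Let $d_{\xi,k}$ be the distance to the hull.

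If $g_\xi(x)>k+\delta$ and $g_\xi(y)\le k$, then $(x|y)\le k+\delta$, and so $d(x,y)\ge r(x)-k-\delta$. Therefore there is a constant $k_0$ such that
$$d_{\xi,k}\ge\max\{1,\ r-k-C\}\qquad\text{on }H(\xi,k+k_0). \tag{2.4}$$
Outside the hull we have $|\nabla d_{\xi,k}|=1$. Riccati comparison for the distance to a convex set gives $\Delta d_{\xi,k}\ge\tanh d_{\xi,k}$ there, in the sense of distributions.

We also use that $n-1\le\Delta d\le(n-1)(\Lambda+1/d)$ when $d$ is the distance to a point, and that unit balls have comparable volumes.

## 3. The equation. Basic facts and first estimates

Write $J(q)=|q|^{p-2}q$. For $u_0\in\mathcal C$, the solution on a bounded time interval is the energy solution of the Dirichlet problem in a ball so large that the support does not reach its boundary; see (3.4). We use the following standard facts [AL, Ot, BG]; see [Su] for existence on general manifolds.

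The solution is bounded, belongs to $C([0,\infty);L^1)$, and conserves mass. It satisfies $u_t\in L^1(M\times(t_1,t_2))$ for $0<t_1<t_2$. The energy $\int|\nabla u^m|^p$ is nonincreasing, and its time integral is at most $\int u_0^{m+1}$. For two solutions, $\int(u-v)_+$ is nonincreasing. This extends the flow to all nonnegative $L^1$ data. Comparison holds on subdomains with sub- and supersolutions whose time derivative is integrable.

We use the renormalization $w(x,\tau)=t^\alpha u(x,t)$, $\tau=\log t$. It satisfies
$$\mathcal Lw:=w_\tau-\Delta_pw^m-\alpha w=0. \tag{3.1}$$
The solution $u_\lambda$ corresponds to $w(x,\tau+D\log\lambda)$. Comparison gives $u_\lambda\ge u$ for $\lambda\ge1$, which is the Bénilan–Crandall inequality [BC]:
$$w_\tau\ge0,\qquad\text{and hence}\qquad-\Delta_pw^m\le\alpha w. \tag{3.2}$$

### 3.1. Local theory

Balls of a fixed radius carry harmonic coordinates in which the metric is bounded in $C^{1,1/2}$ [Pe]. Replacing $x_1$ by $\int\sqrt{\det g}\,dx_1$ turns the volume into Lebesgue measure. The following Euclidean results therefore hold uniformly on $M$.

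**(R1)** Bounded solutions satisfy interior Hölder estimates [PV].

**(R2)** Where a solution lies between two positive constants, its spatial gradient satisfies interior Hölder estimates. Indeed, by (R1) the equation there is a $p$-Laplacian equation for a Hölder continuous metric, and [Mi, KM] apply.

**(R3)** (Intrinsic Harnack inequality [BHSS].) There are constants $\rho_0\le\frac12$, $c_0$, $C_0$ with the following property. Let $u\ge0$ be a solution in $B(x,\frac12)\times\mathbb R$, let $h=u(x,t)>0$, and let $\rho\le\rho_0$. Then $u\ge c_0h$ on $B(x,\rho)$ at time $t+C_0\rho^ph^{-D}$.

We apply (R3) only where $u_0=0$, extending $u$ by zero to negative times.

### 3.2. Barriers

For a constant $a'>0$, put $A=(a')^D(m\kappa)^{p-1}$. Where $z>0$,
$$\mathcal L(a'z^\kappa)=a'z^{\kappa-1}\Big[\kappa z_\tau-\alpha z-A\big(\kappa|\nabla z|^p+z\Delta_pz\big)\Big]. \tag{3.3}$$
The flux $a'Az_+^\kappa J(\nabla z)$ vanishes on $\{z=0\}$. So the sign of the bracket decides whether $a'z_+^\kappa$ is a weak sub- or supersolution.

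For $a'=a$ and $z=\gamma\tau+z_0-r$, we have $A=\gamma$ and the bracket equals $z(\gamma\Delta r-\alpha)\ge0$. This is the supersolution of [Va1]. It gives, for $u_0\in\mathcal C$ and a suitable $z_0$,
$$(1+t)^\alpha u\le a\big(\gamma\log(1+t)+z_0-r\big)_+^\kappa. \tag{3.4}$$

For subsolutions we use $z=\beta\tau+z_0-\Phi$, where $\Phi=(R^2+d(x_0,\cdot)^2)^{1/2}$. The bracket is
$$\kappa(\beta-A|\nabla\Phi|^p)+z(A\Delta_p\Phi-\alpha),\qquad\text{with}\quad\Delta_p\Phi\le(n-1)\Lambda+\frac{p+n-2}R. \tag{3.5}$$

**Lemma 3.1.** *Suppose $u(\cdot,t_0)\ge h$ on $B(x_0,\rho)$, $\rho\le1$, and let $t_*=\max\{t_0,h^{-D}\}$. Then, with constants depending on $\rho$,*
$$w(x,\tau)\ge c\big(\tau-\log t_*-Cd(x,x_0)-C\big)_+^\kappa .$$

*Proof.* Take $R=1$ and $z_0=(1+\rho^2)^{1/2}$. Choose $a'\le1$ so that $A\Delta_p\Phi\le\alpha/2$. For $\tau\ge0$ we have $|\nabla\Phi|\ge c$ outside $B(x_0,\rho/2)$, and $z\ge c$ inside. So the bracket (3.5) is nonpositive if $\beta$ is small.

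Put $\hat t=t-t_0+t_*$. The function $\hat t^{-\alpha}a'z_+^\kappa$, with $z$ evaluated at $\tau=\log(\hat t/t_*)$, is a subsolution of (1.1). It lies below $u$ at $t=t_0$. Since $t\le\hat t\le2t$ for $t\ge t_*$, the claim follows. ∎

**Lemma 3.2** (cf. [GS]). *Let $\rho\le1$. Suppose $u(\cdot,t_0)=0$ on $B(x,\rho)$ and $u\le h$ on $B(x,\rho)\times(t_0,t_1)$. Then $u=0$ on $B(x,\rho/2)$ for $t_0\le t\le\min\{t_1,t_0+c\rho^ph^{-D}\}$.*

*Proof.* Let $d=d(x,\cdot)$, $a'=h(4/\rho)^\kappa$ and $\beta=C(a')^D$. As long as $\beta(t-t_0)\le\rho/4$, the function $a'(d+\beta(t-t_0)-3\rho/4)_+^\kappa$ is supported in $\{d\ge\rho/2\}$, where $\Delta d\le C/\rho$. It is therefore a supersolution in $B(x,\rho)$. It is at least $h$ on the boundary of that ball. ∎

The next lemma is in the spirit of the nondegeneracy estimates of [CF].

**Lemma 3.3.** *For each $\varepsilon\in(0,1]$ there is $c_\varepsilon>0$ such that, if $u_0=0$ on $B(x,1)$ and $w(x,\tau)>0$, then $w(x,\tau+\varepsilon)\ge c_\varepsilon$.*

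*Proof.* By scaling we may take $\tau=0$. Let $\rho\le\rho_0$, and let $h=u(x',t')$ with $x'\in B(x,\rho)$ and $t'\le1$. Suppose $C_0\rho^ph^{-D}\le\varepsilon$. Then (R3) gives $u(x,t'')\ge c_0h$ at a time $t''\in[C_0\rho^ph^{-D},e^\varepsilon]$. By (3.2), $w(x,\varepsilon)\ge c_0(C_0\rho^p)^\alpha$.

Put $\rho_j=2^{-j}\rho_0$, and suppose $w(x,\varepsilon)<c_0(C_0\rho_N^p)^\alpha$ for some $N$. By the previous paragraph, $u^D\le C_0\rho_j^p/\varepsilon$ on $B(x,\rho_j)\times(0,1]$ for all $j\le N$. Repeated use of Lemma 3.2 shows that $u=0$ on $B(x,\rho_j)$ up to time $\min\{1,cj\varepsilon\}$. For $N\ge1/(c\varepsilon)$ this contradicts $u(x,1)>0$. ∎

## 4. The global Harnack principle

Let $U$ be the solution with datum $\mathbf 1_{B(o,1)}$, and let $W$ be its renormalization. Define
$$\ell(x)=\log\max\{1,T_U(x)\},\qquad G(x)=e^{-\alpha\ell(x)}.$$
The function $G$ will play the role of the Green function. Constants in estimates for $U$ depend only on $n,m,p,\Lambda$. In particular, they do not depend on $o$.

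By (3.4), $\ell\ge r/\gamma-C$. Fix $k_1\ge2$ such that $\ell>0$ on $\{r\ge k_1\}$. On that set, $W(x,\tau)=0$ for $\tau\le\ell(x)$.

**Proposition 4.1.** *For all $x,x'\in M$, $\xi\in\partial M$ and $k,\tau\ge0$,*
$$|\ell(x)-\ell(x')|\le C(1+d(x,x')), \tag{4.1}$$
$$c(\tau-\ell(x)-C)_+^\kappa\le W(x,\tau)\le C(\tau-\ell(x)+1)_+^\kappa, \tag{4.2}$$
$$c(r-k)-C\le\ell-\ell(\xi_k)\le C(r-k)+C\quad\text{on }H(\xi,k). \tag{4.3}$$

*Proof.* (i) *Lower bounds.* We claim that
$$W(x',\tau)\ge c(\tau-\ell(x)-Cd(x,x')-C)_+^\kappa .$$
If $r(x)\le k_1$, apply Lemma 3.1 to the initial datum. Otherwise Lemma 3.3 gives $W(x,\ell(x)+2)\ge c$. By (R3), $U\ge cG(x)$ on $B(x,\rho_0)$ at some time not larger than $Ce^{\ell(x)}$, and Lemma 3.1 applies again.

The claim gives (4.1) and the lower bound in (4.2). The upper bound in (4.3) follows from (4.1) and (2.2).

(ii) *A barrier outside a convex set.* Fix a large $\tau_1$. Put $P=W^{1/\kappa}$ and $\hat\ell=\min\{\ell,\tau_1\}$. Let $N\ge3$ be the least constant such that
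$$P(x,\tau)\le N\big(1+(\tau-\ell(x))_+\big)\qquad\text{for all }x\in M,\ \tau\le\tau_1 .$$
It is finite by (3.4). Our aim is to bound $N$ independently of $\tau_1$.

Fix $\xi$, and put $\mu_k=\inf_{H(\xi,k)}\hat\ell$. For $k\ge k_1$, let $\sigma=\tau-\mu_k$ and $d=d_{\xi,k}-1$. The region $\{d\ge0\}$ lies in $H(\xi,k)$. On it, $P=0$ when $\sigma=0$, and $P\le N(1+\sigma)$ when $0\le\sigma\le\tau_1-\mu_k$. Consider
$$z=X+B_0Y,\qquad X=N(1+\sigma)e^{-\varepsilon d},\qquad Y=\beta\sigma+\varepsilon^{-1}\log N-d .$$
With $A=(m\kappa)^{p-1}$, choose the constants in this order:
$$\varepsilon\le\min\Big\{\frac1{4(p-1)},\frac1{8\kappa}\Big\},\qquad B_0\ge1\ \text{ with }\ AB_0^{p-1}\ge4\alpha,\qquad\beta\ge\max\Big\{\frac1\varepsilon,\frac{A(2B_0)^p}{B_0}\Big\}.$$
Note that $X\le e^{\varepsilon Y}$.

Put $q=|\nabla z|=\varepsilon X+B_0$. Since $\Delta d\ge\tanh1>3/4$,
$$\Delta_pz\le\big((p-1)\varepsilon-\tanh1\big)q^{p-1}\le-\tfrac12q^{p-1}.$$
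Hence, where $z>0$, the bracket in (3.3) is at least
$$\kappa B_0\beta+Aq^{p-1}(z/4-\kappa q).$$
If $\varepsilon X\ge B_0$, then $X\ge1$, so $Y\ge0$ and $q\le2\varepsilon X\le2\varepsilon z$. The second term is then nonnegative. If $\varepsilon X<B_0$, then $q\le2B_0$ and the first term dominates. Thus $z_+^\kappa$ is a supersolution, and comparison gives $P\le z_+$.

Observe that $z\le0$ where $Y\le-1$. Using (2.4), we obtain for $x\in H(\xi,k+k_0)$ and $j=r(x)-k$:
$$P(x,\tau)\le CN(1+\sigma)e^{-\varepsilon j}+C(\sigma+\log N)\qquad(0\le\sigma\le\tau_1-\mu_k), \tag{4.4}$$
$$\hat\ell(x)\ge\min\{\tau_1,\ \mu_k+(j-C\log N)/\beta\}. \tag{4.5}$$

(iii) *Induction along the ray.* We claim that
$$e_k:=\hat\ell(\xi_k)-\mu_k\le C\log N\qquad\text{for all }k. \tag{4.6}$$
For $k\le k_1+k_0$ this follows from (4.1). Let $k\ge k_1$ and $x\in H(\xi,k+k_0)$. By (4.1), $|\hat\ell(\xi_{k+k_0})-\hat\ell(\xi_k)|\le L$ for a constant $L$.

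If $j\ge\beta L+C\log N$, then (4.5) gives $\hat\ell(x)\ge\min\{\tau_1,\mu_k+L\}\ge\hat\ell(\xi_{k+k_0})-e_k$. Otherwise (2.2) and (4.1) give $\hat\ell(x)\ge\hat\ell(\xi_{k+k_0})-C'\log N$. Hence $e_{k+k_0}\le\max\{e_k,C'\log N\}$, which proves (4.6).

(iv) *The bound on $N$.* Take a point $x$ with $\ell(x)\le\tau\le\tau_1$, and let $\xi$ be the endpoint of a ray through $x$. Put $j=\max\{k_0,\varepsilon^{-1}\log N\}$.

If $k:=r(x)-j\ge k_1$, then (4.6) and (4.1) give $\mu_k\ge\ell(x)-C\log N$. So (4.4) yields
$$P(x,\tau)\le C\log N\,(1+\tau-\ell(x)).$$
If $k<k_1$, then $\ell(x)\le C\log N$, and the same bound follows from (3.4). Points with $\tau<\ell(x)$ contribute nothing new: there $P=0$ if $\ell(x)>0$, and $P\le1$ if $\ell(x)=0$. Therefore $N\le C\log N$, and so $N\le C$.

Letting $\tau_1\to\infty$ gives the upper bound in (4.2). Then (4.5) and (4.6), applied at $k-k_0$, give the lower bound in (4.3) for $k\ge k_0+k_1$. For smaller $k$ it follows from $\ell\ge r/\gamma-C$. ∎

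• **General data.** Let $u_0\in\mathcal C$. By Lemma 3.1, there are $\lambda$ and $t_1$ such that $u_0\le\lambda U(t_1)$ and $U(0)\le\lambda u(t_1)$. Comparison and (3.2) give a constant $s_0$ such that
$$W(x,\tau-s_0)\le w(x,\tau)\le W(x,\tau+s_0)\qquad\text{for }\tau\ge s_0. \tag{4.7}$$
Outside a compact set this holds for all $\tau$, since the three functions vanish there for $\tau\le s_0$. Thus $\log T_u=\ell+O(1)$ outside a compact set, and
$$c(\tau-\ell-C)_+^\kappa\le w\le C(\tau-\ell+C)_+^\kappa\qquad(\tau\ge0), \tag{4.8}$$
with constants depending on $u_0$. This proves Theorem 1.1(iii) and the pointwise bounds in Theorem 1.1(ii).

## 5. The exit measure

### 5.1. Flux estimates

For $u_0\in\mathcal C$ define
$$\mathbf j_u=\int_0^\infty J(\nabla u^m)\,dt=\int_{\mathbb R}e^{-\alpha\tau}J(\nabla w^m)\,d\tau,\qquad\Theta_u=\int_0^\infty|\nabla u^m|^{p-1}dt .$$
Test (3.2) with $\chi^pw^m$, where $\chi$ is a cutoff function, and use (4.8). For almost every $\tau\ge0$ and a fixed exponent $\kappa'$, this gives
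$$\int_{B(x,1)}|\nabla w^m|^p\le C(\tau-\ell(x)+C)_+^{\kappa'}. \tag{5.1}$$
For $t\le1$ we use the energy bound and the compactness of the support. Together these give
$$\int_{B(x,1)}\Theta_u\le CG(x)\qquad\text{for all }x\in M. \tag{5.2}$$

By the lower bound in (4.2), for every measurable $E\subset M$ and every integer $i\ge0$,
$$\int_{E\cap\{i\le\ell<i+1\}}G\le C\int_EU(x,e^{i+C})\,dx. \tag{5.3}$$
Since $\ell\le Cr+C$, it follows that $\int_MGe^{-r}<\infty$. Averaging (5.2) over unit balls then gives $\int_M\Theta_ue^{-r}<\infty$.

For $\phi\in\mathcal A$ we therefore have
$$\int_Mu(t)\phi=\int_Mu_0\phi-\int_0^t\!\!\int_MJ(\nabla u^m)\cdot\nabla\phi\ \longrightarrow\ \int_Mu_0\phi-\int_M\mathbf j_u\cdot\nabla\phi. \tag{5.4}$$
By (3.4), every weak limit point of $u(t)\,dx$ is carried by $\partial M$. By (5.4) there is only one such point. This is $\nu_u$.

The contraction property gives $\|\nu_u-\nu_v\|_{TV}\le\|u_0-v_0\|_1$, so weak convergence extends to all nonnegative $L^1$ data. The map $u_0\mapsto\nu_u$ preserves mass and order. It is unchanged if $u_0$ is replaced by $u(t)$, and $\nu_{u_\lambda}=\lambda\nu_u$.

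From now on put $\omega=\nu_U$. By (4.7), $c\,\omega\le\nu_u\le C\omega$ for $u_0\in\mathcal C$. Every nonzero datum is an increasing limit of data in $\mathcal C$, so Theorem 1.1(i) follows.

### 5.2. The measure of shadows

**Proposition 5.1.** *We have $\omega(S(\xi,k))\asymp G(\xi_k)$. Moreover, for $u_0\in\mathcal C$, $k\ge1$ and $R\ge0$,*
$$\int_{H(\xi,k)\cap\{r\ge k+R\}}\Theta_u\,e^{k-r}\le Ce^{-R/2}G(\xi_k). \tag{5.5}$$

*Proof.* (i) Let $\mathcal M_k=\sup_t\int_{H(\xi,k)}U(t)$. By (5.2), the left side of (5.5) is at most
$$Ce^{-R/2}\int_{H(\xi,k-1)}G\,e^{(k-r)/2}.$$
On $H(\xi,k-1)$, (4.3) gives $\ell\ge\ell(\xi_k)-C$ and $e^{(k-r)/2}\le Ce^{-c(\ell-\ell(\xi_k))}$. Summing (5.3) over $i$, we find that the left side of (5.5) is at most $Ce^{-R/2}\mathcal M_{k-1}$.

Now use the identity in (5.4) for $U$, with $\phi=\phi_{\xi,k}$. Split the flux integral at $r=k+R$, and use (2.2), (2.3) and (5.2). This gives
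$$\mathcal M_{k+1}\le C_R\,G(\xi_k)+Ce^{-R/2}\mathcal M_{k-1}.$$
By (4.1), $G(\xi_{k-1})\asymp G(\xi_k)\asymp G(\xi_{k+1})$. For a fixed large $R$ we obtain
$$\frac{\mathcal M_{k+1}}{G(\xi_{k+1})}\le C+\frac12\,\frac{\mathcal M_{k-1}}{G(\xi_{k-1})}.$$
By induction, $\mathcal M_k\le CG(\xi_k)$. This proves (5.5). It also gives $\omega(S(\xi,k))\le\mathcal M_{k-1}\le CG(\xi_k)$.

(ii) Let $x'=\xi_{k+j}$ with $j>2\delta$, and let $\omega'$ be the exit measure of the datum $\mathbf 1_{B(x',1)}$. By (4.1) and (4.2), $U\ge cG(x')$ on $B(x',1)$ at some time. Hence $\omega\ge cG(x')\,\omega'$.

Let $\xi'$ be the endpoint of the ray from $x'$ through $o$. If $\eta\notin S(\xi,k)$, then (2.1) gives $(\eta|x')\le k+\delta$. For Gromov products based at $x'$, this means $(\eta|o)_{x'}\ge j-\delta$, and hence $(\eta|\xi')_{x'}\ge j-2\delta$.

Apply the upper bound of step (i) with base point $x'$, together with $\ell\ge r/\gamma-C$. It gives
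$$\omega'(\partial M\setminus S(\xi,k))\le Ce^{-\alpha j/\gamma}.$$
The total mass of $\omega'$ is the volume of a unit ball. So for a fixed large $j$ we have $\omega'(S(\xi,k))\ge c$. Therefore $\omega(S(\xi,k))\ge cG(x')\ge c'G(\xi_k)$. ∎

By (4.1), $\omega$ is doubling. The proof of Theorem 1.1 is complete.

## 6. Rigidity of complete fronts

Let $M_\infty$ be a connected manifold with a $C^{1,1/2}$ metric. A *complete front* is a continuous weak solution $w\ge0$ of (3.1) on $M_\infty\times\mathbb R$ with the following properties:

- $w$ is nondecreasing in $\tau$;
- $\nabla w$ is locally Hölder continuous in $\{w>0\}$;
- locally uniformly in $x$, $w=0$ for very negative $\tau$, and $w\to\infty$ as $\tau\to\infty$.

**Theorem 6.1.** *Let $w_1,w_2$ be complete fronts, and put $V_i=w_i^m$. Suppose that*
$$\nabla V_1(x,\tau_1)=\nabla V_2(x,\tau_2)\quad\text{whenever}\quad V_1(x,\tau_1)=V_2(x,\tau_2)>0. \tag{6.1}$$
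*Then there is $s\in\mathbb R$ such that $w_1(x,\tau)=w_2(x,\tau+s)$ for all $(x,\tau)$.*

*Proof.* Each $V_i(x,\cdot)$ takes every positive value. By (6.1) there is a single vector field $F(x,y)$, defined for $y>0$, such that
$$\nabla V_i=F(x,V_i)\qquad\text{where }V_i>0.$$
It is continuous, because the times at which $V_i(x,\tau)=y$ stay bounded when $(x,y)$ stays in a compact set.

We take the height $y$ as an independent variable. Put
$$\mathcal T_i(x,y)=\inf\{\tau:V_i(x,\tau)>y\}.$$
Let $\pi_i$ be the image of $dx\,d\tau$ on $\{V_i>0\}$ under the map $(x,\tau)\mapsto(x,V_i)$. Then $\pi_i=\partial_y\mathcal T_i$, as Radon measures on $M_\infty\times(0,\infty)$. Let $O$ be the open set $\{F\ne0\}$.

(i) *If $(x_0,V_i(x_0,\tau_0))\in O$, then $\partial_\tau V_i(x_0,\tau_0)>0$.*

Near such a point the equation is uniformly parabolic. By the classical theory [LSU], $V_i$ is $C^2$ in $x$ and $C^1$ in $\tau$ there. The time difference quotients of $w_i$ are nonnegative solutions of uniformly parabolic linear equations in divergence form, with uniformly bounded coefficients. So their limit $\partial_\tau w_i$ satisfies the parabolic Harnack inequality. In particular, if it vanishes at such a point, it vanishes in a backward neighbourhood of that point.

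Suppose $\partial_\tau w_i(x_0,\tau_0)=0$. Let $\tau_*$ be the first time at which $w_i(x_0,\cdot)$ takes the value $w_i(x_0,\tau_0)$. The gradient at $(x_0,\tau_*)$ is the same nonzero value of $F$, and $\partial_\tau w_i(x_0,\tau_*)=0$. Hence $w_i(x_0,\cdot)$ is constant just before $\tau_*$, which contradicts the choice of $\tau_*$.

(ii) *The measures $\pi_1$ and $\pi_2$ agree on $O$.*

By (i), $\mathcal T_i$ is $C^1$ on $O$, and $\nabla_x\mathcal T_i=-F\,\partial_y\mathcal T_i$ there. Take $(x_0,y_0)\in O$, and put $\tau_i=\mathcal T_i(x_0,y_0)$. The function $x\mapsto\mathcal T_2(x,V_1(x,\tau_1))$ has zero gradient near $x_0$. Hence $V_1(\cdot,\tau_1)=V_2(\cdot,\tau_2)$ near $x_0$. The equation now gives $\partial_\tau V_1(x_0,\tau_1)=\partial_\tau V_2(x_0,\tau_2)$. Thus $\partial_y\mathcal T_1=\partial_y\mathcal T_2$ on $O$.

(iii) *The measures $\pi_1$ and $\pi_2$ agree everywhere.*

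Let $\varphi\in C^1_c(M_\infty\times(0,\infty))$. The function $\varphi(x,V_i)$ has compact support, and it is continuous together with its spatial gradient. Since $\partial_\tau w_i$ is a measure, mollification shows that it is an admissible test function in (3.1). Using the chain rule for continuous monotone functions of $\tau$, we get
$$\int_{M_\infty}\!\int_0^\infty\varphi(x,h^m)\,dh\,dx=\int\Big[\alpha y^{1/m}\varphi-J(F)\cdot\nabla_x\varphi-|F|^p\,\partial_y\varphi\Big]\,d\pi_i .$$
This equation is linear in $\pi_i$, and its left side does not depend on $i$. Subtract the two identities. The terms containing $F$ cancel, by (ii) on $O$ and because $F=0$ off $O$. What remains is
$$\int y^{1/m}\varphi\,d(\pi_1-\pi_2)=0 .$$
Hence $\pi_1=\pi_2$.

(iv) *Conclusion.*

Let $Z(x,y)$ be a compactly supported $C^1$ vector field tangent to $M_\infty$. Put $\Psi(x,y)=\int_0^yZ(x,y')\,dy'$. For each $\tau$,
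$$0=\int\operatorname{div}[\Psi(x,V_i)]\,dx=\int\big[(\operatorname{div}_x\Psi)(x,V_i)+(Z\cdot F)(x,V_i)\big]\,dx .$$
Integrate over $\tau<\tau'$, with $\tau'$ large. The first term contributes $\iint(\tau'-\mathcal T_i)\operatorname{div}_xZ\,dy\,dx$. Therefore $\nabla_x\mathcal T_i=-F\pi_i$ in the sense of distributions.

By (iii), all first derivatives of $\mathcal T_2-\mathcal T_1$ vanish on the connected set $M_\infty\times(0,\infty)$. So this function equals a constant $s$ almost everywhere. Inverting in $y$ and using continuity gives the result. ∎

## 7. Asymptotic behaviour

Let $u_0,v_0\in\mathcal C$, and let $w,\tilde w$ be the renormalizations of $u,v$. The density $f=d\nu_u/d\nu_v$ lies between two positive constants.

### 7.1. Dissipation

Put $h=u^m-v_\lambda^m$. Test the difference of the two equations with $\min\{1,h_+/\varepsilon\}$. As $\varepsilon\to0$, the time term gives the variation of $\int(u-v_\lambda)_+$, which is bounded by $\|u_0\|_1$. Recall that $(J(q)-J(q'))\cdot(q-q')\ge c|q-q'|^p$. By (R2), the coarea formula and Fatou's lemma,
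$$\int_0^\infty\!\!\int_{\{h(\cdot,t)=0,\ u>0\}}|\nabla h|^{p-1}\,d\mathcal H^{n-1}\,dt\le C\|u_0\|_1 .$$

Now let $h_s(x,\tau)=w^m(x,\tau)-\tilde w^m(x,\tau+s)$. Define a measure $\mathcal E$ in the variables $(x,\tau,s)$ by
$$d\mathcal E=|\nabla h_s|^{p-1}\;d\mathcal H^{n-1}\big|_{\{h_s(\cdot,\tau)=0,\ w>0\}}\;d\tau\,ds .$$
The previous estimate, with $\lambda=e^{\alpha s}$, gives
$$\int_{\{|s|\le Q\}}e^{-\alpha\tau}\,d\mathcal E\le CQ. \tag{7.1}$$

Consider the boxes
$$\mathcal B_Q(x)=B(x,Q)\times(\ell(x)-Q,\ell(x)+Q)\times(-Q,Q).$$
A given point $(x,\tau,s)$ can lie in $\mathcal B_Q(\xi_k)$ only if $|k-r(x)|\le Q$ and $|\tau-\ell(x)|\le C_Q$. By (2.1), the corresponding directions $\xi$ lie in the shadow of a point at distance at most $2Q+\delta$ from $x$. By Proposition 5.1, they form a set of $\omega$-measure at most $C_QG(x)\le C_Q'e^{-\alpha\tau}$. Fubini's theorem and (7.1) now give
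$$\int_{\partial M}\sum_{k\in\mathbb N}\mathcal E(\mathcal B_Q(\xi_k))\,d\omega(\xi)<\infty .$$
Hence, for $\omega$-almost every $\xi$,
$$\mathcal E(\mathcal B_Q(\xi_k))\to0\quad\text{as }k\to\infty\text{ in }\mathbb N,\ \text{ for every }Q. \tag{7.2}$$

### 7.2. Proof of Theorem 1.2(i)

The measure $\nu_v$ is doubling, so almost every $\xi$ is a Lebesgue point of $f$. Fix such a point that also satisfies (7.2). It suffices to consider integer $k$. Take any sequence $k_i\to\infty$, and put $x_i=\xi_{k_i}$ and $\ell_i=\ell(x_i)$.

(i) *Compactness.* Along a subsequence, the pointed manifolds $(M,x_i)$ converge in the Cheeger–Gromov sense to a connected manifold $M_\infty$ with a $C^{1,1/2}$ metric [Pe]. By (4.1), (4.8) and (R1), after a further extraction the functions $w(\cdot,\ell_i+\cdot)$ and $\tilde w(\cdot,\ell_i+\cdot)$ converge locally uniformly to limits $w_1$ and $w_2$. By (R2), their gradients converge locally uniformly in the positivity sets of the limits.

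Testing (3.2) with $\chi^p\min\{w^m,\varepsilon\}$ and using (5.1) gives
$$\int_{\{w^m<\varepsilon\}}\chi^p|\nabla w^m|^p\le C\varepsilon,$$
uniformly in $i$ for bounded $\tau-\ell_i$. The same holds for $\tilde w$. Hence $\nabla w^m$ and $\nabla\tilde w^m$ converge strongly in $L^p_{\rm loc}$. In view of (4.7) and (4.8), $w_1$ and $w_2$ are complete fronts.

(ii) *The limits are translates.* Suppose that $w_1(x,\tau)=w_2(x,\tau+s)>0$ and that the two gradients differ. Apply the implicit function theorem. For large $i$ and all $(\tau',s')$ near $(\ell_i+\tau,s)$, the zero set of $h_{s'}(\cdot,\tau')$ contains a graph of fixed size on which $|\nabla h_{s'}|\ge c$. Then $\mathcal E(\mathcal B_Q(x_i))\ge c$ for some $Q$, contrary to (7.2).

So (6.1) holds. Theorem 6.1 gives $s$ such that $w_1(\cdot,\tau)=w_2(\cdot,\tau+s)$.

(iii) *Identification of the shift.* Put $\lambda=e^{\alpha s}$. In the integrals defining $\mathbf j_u$ and $\mathbf j_v$, large values of $\tau-\ell_i$ are controlled by (5.1). Steps (i) and (ii) therefore give, for every $R$,
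$$\int_{B(x_i,R)}|\mathbf j_u-\lambda\mathbf j_v|=o(G(x_i)).$$
Let $\phi_i=\phi_{\xi,k_i}$. For large $i$ it vanishes on the initial supports. By (5.4), (2.2), (2.3) and the tail estimate (5.5),
$$\nu_u(\phi_i)-\lambda\nu_v(\phi_i)=-\int_M(\mathbf j_u-\lambda\mathbf j_v)\cdot\nabla\phi_i=o(G(x_i)).$$
On $\partial M$ we have $\mathbf 1_{S(\xi,k_i+1)}\le\phi_i\le\mathbf 1_{S(\xi,k_i)}$. By Proposition 5.1, $\nu_v(\phi_i)\asymp G(x_i)$. Since $\xi$ is a Lebesgue point, $\nu_u(\phi_i)/\nu_v(\phi_i)\to f(\xi)$. Hence $\lambda=f(\xi)$.

(iv) *Conclusion.* The shift $s=D\log f(\xi)$ does not depend on the subsequence. Thus, for every $Q$,
$$\sup_{x\in B(\xi_k,Q),\ \tau\le\ell(\xi_k)+Q}|w(x,\tau)-\tilde w(x,\tau+s)|\to0. \tag{7.3}$$
By (4.8), $\sup_tv(x,t)\asymp G(x)$. Also by (4.8), both $u/G$ and $v_\lambda/G$ are uniformly small when $\tau-\ell$ is large. This proves the first limit in the theorem.

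For the arrival times, Lemma 3.3 gives $\tilde w(x,\tau+s)\ge c_\varepsilon$ at $\tau=\log T_{v_\lambda}(x)+2\varepsilon$. By (7.3), $T_u(x)\le e^{2\varepsilon}T_{v_\lambda}(x)$ for large $k$. The reverse inequality is proved in the same way. Since $T_{v_\lambda}=\lambda^{-D}T_v$, the proof is complete. ∎

### 7.3. Proof of Theorem 1.2(ii)

By the contraction property we may assume $u_0,v_0\in\mathcal C$. Put
$$\Gamma_\xi=\{x\in M:g_\xi(x)\ge r(x)-\delta\},\qquad\psi(x)=\omega\{\xi:x\in\Gamma_\xi\}.$$
By (2.2), $\Gamma_\xi$ lies within distance $3\delta$ of the ray to $\xi$. If $x=\eta_k$, then (2.1) gives
$$S(\eta,k)\subset\{\xi:x\in\Gamma_\xi\}\subset S(\eta,k-2\delta). \tag{7.4}$$
Hence $\psi\asymp G$. For a function $g(x,t)$ define
$$I_t[g](\xi)=\int_{\Gamma_\xi}\frac{g(x,t)}{\psi(x)}\,dx,\qquad\text{so that}\qquad\int_Mg(x,t)\,dx=\int_{\partial M}I_t[g]\,d\omega .$$

By (4.8), $u/\psi\le Ce^{-\alpha(\tau-\ell)}(\tau-\ell+C)_+^\kappa$. By (4.3), the sets $\Gamma_\xi\cap\{i\le\ell<i+1\}$ have uniformly bounded diameter. So $I_t[u]$ is bounded for $t\ge1$, and the region $\{|\tau-\ell|>Q\}$ contributes uniformly little when $Q$ is large. The same is true of $v$ and its rescalings. Part (i) therefore gives
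$$I_t\big[\,|u-v_{f(\xi)}|\,\big](\xi)\to0\qquad\text{for almost every }\xi .$$
Since $v_\lambda$ is nondecreasing in $\lambda$, it follows that
$$I_t[(u-v)_+]-\mathbf 1_{\{f>1\}}\,I_t[u-v]\to0$$
boundedly and almost everywhere.

Next, (7.4) and the uniform continuity of functions in $C(\overline M)$ show that $I_t[u]\,\omega$ has the same weak limit as $u(t)\,dx$. The densities are bounded, so $I_t[u]\to d\nu_u/d\omega$ weakly-$*$ in $L^\infty(\omega)$. The same holds for $v$. Consequently
$$\int_M(u-v)_+(t)\to(\nu_u-\nu_v)(\{f>1\})=(\nu_u-\nu_v)_+(\partial M). \tag{7.5}$$
Exchanging $u$ and $v$ and adding the two limits proves (ii). ∎

### 7.4. Proof of Theorem 1.2(iii)

All nonzero exit measures are equivalent, so we may take $\omega=\nu_U$. Let $\mathcal K$ be the $L^1(\omega)$ closure of the densities of exit measures. It is invariant under multiplication by positive constants.

It is also closed under maxima. Indeed, the exit measure of the datum $\max\{u(t),v(t)\}$ dominates $\max\{\nu_u,\nu_v\}$. By (7.5), its mass tends to the mass of that maximum. It therefore suffices to show that $\mathcal K$ contains all indicator functions.

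Let $\phi\in\mathcal A$ with $0\le\phi\le1$. Let $u$ be the solution with datum $\phi\,U(t_0)$, where $t_0=e^{\tau_0}\ge1$. Then $u(t)\le U(t_0+t)$, so $\nu_u=f_{t_0}\omega$ with $0\le f_{t_0}\le1$.

For $t\le t_0$ we use the local energy inequality
$$\int_0^{t_0}\!\!\int_{B(x,1)}|\nabla u^m|^p\le C\sup_{B(x,2)\times(0,t_0)}\big(u^{m+1}+t_0u^{mp}\big).$$
For $t\ge t_0$ we argue as in (5.1). With (4.2) and Hölder's inequality, this gives
$$\int_{B(x,1)}\Theta_u\le C\int_{\tau_0}^\infty e^{-\alpha\tau}(\tau-\ell(x)+C)_+^{\kappa'}\,d\tau ,$$
with $C$ independent of $t_0$. The right side is at most $CG(x)$ and tends to zero as $t_0\to\infty$. By dominated convergence, $\int\Theta_ue^{-r}\to0$.

Now (5.4) shows that $f_{t_0}\to\phi$ weakly-$*$ in $L^\infty(\omega)$. For a Borel set $E\subset\partial M$,
$$\|f_{t_0}-\mathbf 1_E\|_{L^1(\omega)}=\int_E(1-f_{t_0})\,d\omega+\int_{E^c}f_{t_0}\,d\omega\ \longrightarrow\ \|\phi-\mathbf 1_E\|_{L^1(\omega)} .$$
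The limit can be made arbitrarily small by the choice of $\phi$. ∎

## 8. Application to hyperbolic space

Let $M=\mathbb H^n$. The solution $U$ is radial, so $\omega$ is a multiple of $d\theta$. Proposition 5.1 then gives $\ell=r/\gamma+O(1)$. Write
$$\mathcal U_b=a\,t^{-\alpha}(\gamma\log t+b-r)_+^\kappa .$$
For constant $b$, its mass per unit angle tends to $c_*e^{(n-1)b}$, because $(n-1)\gamma=\alpha$.

*Proof of Theorem 1.3.* (a) *The radial solution.* Choose the constant $b_0$ so that $\omega=c_*e^{(n-1)b_0}d\theta$. By Section 3.2, $\mathcal U_{b_0}$ is a supersolution. Its mass $\mathcal M(t)$ tends to the mass $\mathcal M_\infty$ of $U$.

Let $v$ be the solution that equals $\mathcal U_{b_0}$ at a large time $t_0$. Then $v\le\mathcal U_{b_0}$, so
$$\|\mathcal U_{b_0}(t)-v(t)\|_1=\mathcal M(t)-\mathcal M(t_0).$$
The exit measures of $U$ and $v$ are both uniform. So Theorem 1.2(ii) gives $\|U(t)-v(t)\|_1\to\mathcal M_\infty-\mathcal M(t_0)$. Letting $t_0\to\infty$, we find $\|U(t)-\mathcal U_{b_0}(t)\|_1\to0$.

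This implies $W(\gamma\tau+\zeta,\tau)\to a(b_0-\zeta)_+^\kappa$ in $L^1_{\rm loc}(d\zeta)$. By (3.4) and (R1), the convergence is locally uniform.

(b) *Almost every direction.* Let $u_0\in\mathcal C$. The scaling $U\mapsto U_\lambda$ adds $(n-1)^{-1}\log\lambda$ to $b_0$. So (7.3), with $v=U$, gives for almost every $\theta$
$$w(\gamma\tau+\zeta,\theta,\tau)\to a(b(\theta)-\zeta)_+^\kappa\quad\text{locally uniformly in }\zeta, \tag{8.1}$$
where $b$ is the function in the statement.

(c) *All directions.* We use Aleksandrov's reflection, as in [CVW]. Let $\operatorname{supp}u_0\subset B(o,R_0)$. Suppose every point of this ball is at least as close to $x=(r,\theta)$ as to $x'=(r',\theta')$. Comparing $u$ with its reflection across the bisector of $x$ and $x'$ gives $u(x',t)\le u(x,t)$.

By the law of cosines, the supposition holds when
$$\cosh r'-\cosh r\ge\tanh R_0\,\big|\theta'\sinh r'-\theta\sinh r\big| .$$
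For $r'\ge r\ge R_0+1$ we have
$$\cosh r'-\cosh r-\tanh R_0\,(\sinh r'-\sinh r)\ge c\,(r'-r)\sinh r .$$
So there is a constant $L$ such that
$$u(r',\theta',t)\le u(r,\theta,t)\qquad\text{if }r\ge R_0+1\ \text{ and }\ r'\ge r+L|\theta-\theta'|. \tag{8.2}$$

By (8.1) and (8.2), $b$ is $L$-Lipschitz on a set of full measure. We extend it by continuity. Apply (8.1) on a finite, fine net of directions and then use (8.2). This makes the convergence uniform in $\theta$. For large $\zeta$ both sides of (8.1) vanish, by (3.4). This proves (i).

(d) *The free boundary.* By Lemma 3.1 and (8.2), for large $t$ the positivity set has the form $\{r<R(\theta,t)\}$, with $R(\cdot,t)$ $L$-Lipschitz. By (i), $R\ge\gamma\tau+b-o(1)$.

Conversely, suppose $w(r,\theta,\tau)>0$ with $r\ge\gamma\tau+b(\theta)$ and $\tau$ large. Lemma 3.3 gives $w(r,\theta,\tau+\varepsilon)\ge c_\varepsilon$. By (i), this forces $r\le\gamma(\tau+\varepsilon)+b(\theta)$. This proves (ii).

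(e) *The supremum.* The upper bound in (iii) is (3.4). For the lower bound, take $a'<a$, so that $A<\gamma$, and take $0<\beta<A$. In (3.5), with $\Lambda=1$ and $x_0=o$, choose $R$ so large that $A\Delta_p\Phi-\alpha\le-c<0$.

Since $|\nabla\Phi|\to1$ at infinity, the bracket in (3.5) is negative outside a ball. It is negative inside that ball, for $\tau\ge0$, if $z_0$ is large. By Lemma 3.1, this subsolution at time $0$ lies below $w(\cdot,\tau_0)$ for some $\tau_0$. Hence
$$\liminf_{\tau\to\infty}\,w(o,\tau)/\tau^\kappa\ge a'\beta^\kappa .$$
Letting $a'\to a$ and $\beta\to\gamma$ proves (iii).

(f) *Convergence in $L^1$.* For $u_0\in\mathcal C$ this follows from (i) and the bound (3.4). For two functions $b,b'$, monotonicity in $b$ and the inequality $\sinh r\le e^r/2$ give
$$\|\mathcal U_b(t)-\mathcal U_{b'}(t)\|_1\le c_*\int\big|e^{(n-1)b}-e^{(n-1)b'}\big|\,d\theta .$$
The right side is the distance between the corresponding exit measures. The general case follows by approximation and contraction. ∎

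Finally, we show that the exit measure is a nonlinear function of the data.

**Proposition 8.1.** *In $\mathbb H^n$, if $p>2$, the map $u_0\mapsto\nu_u$ is not additive.*

*Proof.* Let $\varphi\in C(\overline{\mathbb H^n})$ be harmonic and nonconstant. If $u_0$ is radial about some point, symmetry and the mean value property give $\nu_u(\varphi)=\int u_0\varphi$. Sums of such data are dense among nonnegative $L^1$ data. So additivity would extend this identity to all data, and $\int u(t)\varphi$ would be constant in time for every solution.

Take $u_0^m=\psi$, with $\psi\ge0$ Lipschitz and compactly supported. The energy is nonincreasing, so $\nabla u^m(t)\to\nabla\psi$ in $L^p$ as $t\to0$. Hence $\int J(\nabla\psi)\cdot\nabla\varphi=0$. Concentrating $\psi$ at a point where $\nabla\varphi\ne0$, we get
$$\int_{\mathbb R^n}|\nabla\psi|^{p-2}\partial_1\psi=0$$
for all such $\psi$ on $\mathbb R^n$.

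This fails for $\psi=g(x_1)\chi(\varepsilon x')$, where $\varepsilon$ is small, $\chi$ is a cutoff function, and $g$ is a tent function of height $1$ with slopes $2$ and $-1$. Indeed, $\int|g'|^{p-2}g'=2^{p-2}-1\ne0$. ∎

## 9. Comments, extensions and open problems

• In Theorem 1.2(i), $v$ is any solution with datum in $\mathcal C$, for instance a fundamental solution restarted at a positive time. In this sense a fundamental solution represents all compactly supported solutions, provided that its mass is allowed to depend on the direction. By parts (ii) and (iii), no finite-dimensional family of solutions can do so with constant parameters.

• In variable curvature we have proved convergence along almost every ray, not along every ray. We do not know whether $f$ is continuous when $p>2$ and the data are compactly supported. In $\mathbb H^n$, reflection settles this point.

• For $p>2$, Theorem 1.1 attaches to $M$ a doubling measure class on $\partial M$. We have not determined whether it coincides with the class defined by the flux of the $p$-Green function, or whether it depends on $m$.

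• The higher regularity of $b$, and of the free boundary for large times, is not treated here. Neither is the part of the range $D>0$ in which $p<2$ or $m<1$.
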